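\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\F{\mathbb{F}}

\begin{document}
\title{Isosceles triangles, rich bisectors and pinned distances over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\equiv 3\bmod 4$ be a prime, and let $\E$ be a set of $N$ points in $\F_p^2$. We improve the bound $O(N^{11/5})$ on the number of isosceles triangles in $\E$ by a power of $N$ throughout the range $N\le p^{5/4-\epsilon}$. The new bound is $O(N^{13/6})$, with no logarithmic factor, for $N\le p$, and $O(p^{-1/6}N^{7/3}\log^{1/6}N)$ for $p<N\le p^{5/4}$. Corresponding bounds for pinned distances follow. The main step is an estimate for the number of lines that bisect many pairs of points of $\E$.
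\end{abstract}

\section{Introduction}

Throughout, $p\equiv 3\bmod 4$ is a prime. For $x=(x_1,x_2)\in\F_p^2$ put $\|x\|:=x_1^2+x_2^2$, which vanishes only when $x=0$. For a set $\E\subset\F_p^2$ of $N\ge 2$ points and a point $a\in\F_p^2$, the distance set and the distance set pinned at $a$ are
\[\Delta(\E):=\{\|x-y\|\colon x,y\in\E\},\qquad \Delta_a(\E):=\{\|a-x\|\colon x\in\E\}.\]
Both can be bounded from below in terms of the number of isosceles triangles
\[T(\E):=|\{(a,x,y)\in\E^3\colon \|a-x\|=\|a-y\|\ne0\}|.\]
We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$ for an absolute constant $C$.

For sets that are small in terms of $p$, Bourgain, Katz and Tao \cite{BKT} showed that $|\Delta(\E)|\gg N^{1/2+\epsilon}$. The exponent was raised to $8/15$ by Stevens and de Zeeuw \cite{SZ}, and later to $20/37$ by Lund and Petridis \cite{LP}. Iosevich, Koh and Pham \cite{IKP} proved that for $N\ll p^{8/5}$,
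\begin{equation}\label{ikp}
T(\E)\ll N^2\log N+|\Delta(\E)|^{\frac4{15}}N^{\frac{11}{5}}+N^{\frac53}|\Delta(\E)|^{\frac4{15}}\square(\E)^{\frac4{15}},
\end{equation}
where $\square(\E)$ counts the rectangles in $\E$, and they deduced the exponent $424/779$. Murphy, Petridis, Pham, Rudnev and Stevens \cite{MPPRS} then obtained $T(\E)\ll N^{7/3}$ for $N\le p^{4/3}$. They also showed that some $a\in\E$ has $|\Delta_a(\E)|\gg p$ once $N\ge p^{5/4}$.

Recently Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over prime fields. As noted in \cite[Section 2.3]{PHSTX} and in \cite[Remark 8.12]{Le}, where the observation is credited to Pham, this leads to
\begin{equation}\label{record}
T(\E)\ll N^{\frac{11}5},\qquad \max_{a\in\E}|\Delta_a(\E)|\gg N^{\frac45}\qquad (N\le p^{5/4}).
\end{equation}

\begin{remark}
More is known without a pin. Pham, Shen, Tran and Xue \cite{PSTX} proved a version of the Guth--Katz incidence theorem \cite{GK} in positive characteristic, and deduced that $|\Delta(\E)|\gg \min\{N,p\}/\log N$. What remains open in the direction of \eqref{ikp} is therefore the order of $T(\E)$ and of the pinned distance sets. In the real plane, the pinned bound $N^{1-\epsilon}$ is proved in \cite{OAI}.
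\end{remark}

Our main result is the following improvement of \eqref{ikp} and \eqref{record}.

\begin{theorem}\label{thm1}
Let $\E$ be a set of $N$ points in $\F_p^2$ with $p\equiv3\bmod 4$. Then
\[T(\E)\ll\begin{cases} N^{\frac{13}6} & \text{if } N\le p,\\[4pt]
\dfrac{N^3}{p}+p^{-\frac16}N^{\frac73}(\log N)^{\frac16} & \text{if } N>p.\end{cases}\]
Consequently, at least half of the points $a\in\E$ satisfy
\[|\Delta_a(\E)|\gg\begin{cases} N^{\frac56} & \text{if } N\le p,\\[4pt]
\min\left\{p,\ p^{\frac16}N^{\frac23}(\log N)^{-\frac16}\right\} & \text{if } N>p.\end{cases}\]
\end{theorem}

Since $p^{-1/6}N^{7/3}=N^{11/5}(N/p^{5/4})^{2/15}$, both bounds in \eqref{record} are improved by a power of $N$ whenever $N\le p^{5/4-\epsilon}$. The proof also controls pins outside $\E$.

\begin{corollary}\label{cor1}
There is an absolute constant $c>0$ such that, if $N\le p$ and $1\le t\le cN$, then
\[|\{a\in\F_p^2\colon |\Delta_a(\E)|\le t\}|\ll t+t^3N^{-\frac32}.\]
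\end{corollary}

\begin{remark}
One expects that $T(\E)\le C_\epsilon(N^3/p+N^{2+\epsilon})$ for every $\epsilon>0$. We do not prove this, and Theorem \ref{thm1} does not lower the threshold $p^{5/4}$ of \cite{MPPRS}.

The exponent $5/6$ is a barrier in the following sense. The map $x\mapsto(x,\|x\|)$ turns $\E$ into a subset of $\F_p^3$ with no three points collinear, and turns pins into linear forms. Take a prime $q\equiv3\bmod4$ with $2q^2<p$, and consider the $q^2$ integer points $(u,v,w)\in[0,q)^3$ with $w\equiv u^2+v^2\bmod q$. No three of them are collinear modulo $q$, hence over the integers, hence modulo $p$. Yet each of the $\gg q^2$ linear forms with coprime coefficients in $[1,q^{2/3}]$ takes only $O((q^2)^{5/6})$ values on them. Thus a better exponent needs more about the lifted set than the absence of collinear triples.
\end{remark}

Theorem \ref{thm1} comes from an estimate on bisectors. By a \textit{curve} we mean a line or a circle of nonzero radius. A curve is \textit{heavy} if it contains more than $M:=4\sqrt N$ points of $\E$. An ordered pair of distinct points of $\E$ is \textit{admissible} if no heavy curve contains both. The \textit{bisector} of distinct points $x,y$ is the line $\{a\colon\|a-x\|=\|a-y\|\}$. We write $b(\ell)$ for the number of admissible pairs with bisector $\ell$, and put
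\[\kappa:=\begin{cases}N^{1/2}&\text{if }N\le p,\\ p^{-1/2}N(\log N)^{1/2}+p^{-2}N^2\log N&\text{if }N>p.\end{cases}\]

\begin{theorem}\label{thm2}
For every integer $k\ge1$, the number $n_k$ of lines $\ell$ with $b(\ell)\ge k$ satisfies
\[n_k\ll \frac{\kappa N^2}{k^2}.\]
\end{theorem}

For $N\le p$ this reads $n_k\ll N^{5/2}/k^2$, and the numerator cannot be lowered. Indeed, a large square grid has no heavy curves, and it has $\gg\sqrt N$ vertical lines with $b(\ell)\gg N$.

\begin{corollary}\label{cor2}
If $N\le p$ and no line or circle contains more than $N/2$ points of $\E$, then $\E$ determines $\gg N^{3/2}$ distinct bisectors.
\end{corollary}

The passage from bisectors to isosceles triangles, including the removal of heavy curves, follows \cite{LP, MPPRS}. The idea of bounding $\sum b(\ell)^2$ through the number of pairs of congruent segments is from \cite{LSZ, MPPRS}, and in \cite{MPPRS} it rests on Rudnev's point-plane theorem \cite{R}. The powers of $N$ and $p$ in Theorem \ref{thm1} are the ones this route suggests when it is combined with \cite{PSTX}. Our argument for $N>p$ is a version of it, with a direct count of products of two reflections in place of the point-plane theorem. Counting congruent segments necessarily costs a logarithm. For $N\le p$ we avoid this loss by letting the two reflections act on single points rather than on segments.

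\section{Proof of Theorem \ref{thm1}}

In this section we assume Theorem \ref{thm2}, which is proved in Section \ref{sec3}. We need Lewko's incidence bound and two lemmas.

\begin{lemma}[\cite{Lew}, Theorem 1]\label{st}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most
\[3(mn)^{2/3}+m+n+\frac{mn}p.\]
\end{lemma}

Since $\|\cdot\|$ vanishes only at the origin, two distinct curves have at most two common points. This limits the total size of the heavy curves.

\begin{lemma}\label{heavy}
We have $\sum_{\gamma\ \mathrm{heavy}}|\gamma\cap\E|\le 5N/4$.
\end{lemma}
\begin{proof}
For any $h$ distinct heavy curves, inclusion-exclusion gives
\begin{equation}\label{bonf}
4h\sqrt N\le\sum_{i=1}^h|\gamma_i\cap\E|\le N+h(h-1).
\end{equation}
This fails for $h=\lceil\sqrt N\rceil$, since the right side is then at most $2h\sqrt N$. So the total number $h$ of heavy curves is less than $\sqrt N$. Now \eqref{bonf} gives $h\le\sqrt N/2$, and its right side is at most $5N/4$.
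\end{proof}

For $\A\subset\F_p^2$, let $T(\A,\E)$ be the number of triples $(a,x,y)\in\A\times\E\times\E$ with $x\ne y$ and $\|a-x\|=\|a-y\|$. The common distance in such a triple is nonzero, so $T(\E)=T(\E,\E)+N(N-1)$.

\begin{lemma}\label{twoset}
For every $\A\subset\F_p^2$ we have
\[T(\A,\E)\ll \frac{|\A|N^2}{p}+|\A|N+N^2+|\A|^{\frac23}N^{\frac43}\kappa^{\frac13}.\]
\end{lemma}
\begin{proof}
First consider the triples in which $x$ and $y$ lie on a given heavy curve $\gamma$. Let $C$ be the circle with center $a$ through $x$ and $y$. If $C\ne\gamma$, then $C\cap\gamma=\{x,y\}$, so $a$ and $x$ determine $y$. If $C=\gamma$, then $a$ is the center of $\gamma$. Hence there are at most $|\A||\gamma\cap\E|+|\gamma\cap\E|^2$ such triples. By Lemma \ref{heavy}, the sum over all heavy curves is $O(|\A|N+N^2)$.

In the remaining triples $(x,y)$ is admissible. Since $b(\ell)\le N$, their number is
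\[\sum_\ell b(\ell)|\ell\cap\A|=\sum_{k=1}^N\ \sum_{\ell\colon b(\ell)\ge k}|\ell\cap\A|.\]
We have $\sum_kn_k=\sum_\ell b(\ell)\le N^2$, so Lemma \ref{st} bounds this by
\[3|\A|^{2/3}\sum_{k}n_k^{2/3}+|\A|N+N^2+\frac{|\A|N^2}p.\]
Note that $\kappa\ge1$. Using $n_k\le N^2/k$ for $k\le\kappa$ and Theorem \ref{thm2} for $k>\kappa$, we get
\[\sum_kn_k^{2/3}\ll N^{4/3}\sum_{k\le\kappa}k^{-2/3}+N^{4/3}\kappa^{2/3}\sum_{k>\kappa}k^{-4/3}\ll N^{4/3}\kappa^{1/3}.\qedhere\]
\end{proof}

\paragraph{Proof of Theorem \ref{thm1}:}
Lemma \ref{twoset} with $\A=\E$ gives
\[T(\E)\ll \frac{N^3}{p}+N^2\kappa^{1/3}.\]
For $N\le p$ this is $O(N^{13/6})$. For $N>p$, the first term of $\kappa$ contributes $p^{-1/6}N^{7/3}(\log N)^{1/6}$. The second term contributes
\[N^2(N/p)^{2/3}(\log N)^{1/3}\le \frac{N^3}p+N^2\log N,\]
and $N^2\log N\ll N^{13/6}\le p^{-1/6}N^{7/3}$. This proves the bounds on $T(\E)$.

For every point $a$, the Cauchy--Schwarz inequality gives
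\begin{equation}\label{cs}
N^2\le|\Delta_a(\E)|\,\big(N+T(\{a\},\E)\big).
\end{equation}
At least half of the points $a\in\E$ have $T(\{a\},\E)\le 2T(\E)/N$. As $T(\E)\gg N^2$, these points satisfy $|\Delta_a(\E)|\gg N^3/T(\E)$, which is the second assertion. $\hfill\square$

\paragraph{Proof of Corollary \ref{cor1}:}
Let $\A$ be the set in question. Summing \eqref{cs} over $\A$ and applying Lemma \ref{twoset} with $N\le p$, we obtain
\[\frac{|\A|N^2}{t}\ll|\A|N+N^2+|\A|^{2/3}N^{3/2}.\]
If $c$ is small enough, the term $|\A|N$ is absorbed by the left side. Hence $|\A|\ll t$ or $|\A|\ll t^3N^{-3/2}$. $\hfill\square$

\paragraph{Proof of Corollary \ref{cor2}:}
By Lemma \ref{heavy}, at most $(N/2-1)\cdot5N/4$ ordered pairs of distinct points are not admissible, so $\sum_\ell b(\ell)\ge 3N^2/8$. By Theorem \ref{thm2} and dyadic summation, the lines with $b(\ell)\ge C\sqrt N$ contribute $O(N^2/C)$ to this sum. For a large constant $C$, the lines with $b(\ell)<C\sqrt N$ therefore contribute at least $N^2/4$. So $\gg N^{3/2}$ of them have $b(\ell)>0$. $\hfill\square$

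\section{Proof of Theorem \ref{thm2}}\label{sec3}

We identify $\F_p^2$ with the field $\F_p(i)$, where $i^2=-1$. A \textit{rigid motion} is a map $x\mapsto\theta x+w$ with $\|\theta\|=1$. There are $p^2(p+1)$ rigid motions. The \textit{richness} of a rigid motion $g$ is
\[r(g):=|\{x\in\E\colon gx\in\E\}|.\]
We bound the number of rich motions with the following theorem.

\begin{theorem}[Pham, Shen, Tran and Xue, \cite{PSTX}, Theorem 1.4]\label{gk}
Consider $n<p^2/6$ distinct lines in $\F_p^3$, at most $h$ of which lie in any plane. For every integer $s\ge3$, the number of points lying on at least $s$ of the lines is
\[\ll\frac{n^{3/2}+nh}{s^2}+\frac ns.\]
\end{theorem}

The next lemma is the Elekes--Sharir reduction \cite{ES} followed by random sampling, as in \cite{PSTX}. We include a proof of the form that we need.

\begin{lemma}\label{motions}
For every $s\ge3$, the number of rigid motions $g$ with $r(g)\ge s$ is
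\[\ll\frac{1}{s^2}\left(N^3+\frac{N^4}p\right).\]
\end{lemma}
\begin{proof}
We may assume that $s$ is an integer and $s\le N$. The richnesses of all translations add up to $N^2$, so at most $N^2/s\le N^3/s^2$ translations are counted.

Every other rigid motion can be written uniquely as $gx=o+\frac{t+i}{t-i}(x-o)$ with $(o,t)\in\F_p^2\times\F_p$. The equation $gx=z$ says that $(o,t)$ lies on the line
\[L_{xz}:=\left\{\left(\frac{x+z}2+\frac{it(z-x)}2,\ t\right)\colon t\in\F_p\right\}\subset\F_p^3.\]
Distinct pairs $(x,z)$ give distinct lines. For $z\ne z'$, the lines $L_{xz}$ and $L_{xz'}$ are disjoint and not parallel, so a plane contains at most one line $L_{xz}$ for each $x$. If $N^2<p^2/6$, the lemma follows from Theorem \ref{gk} with $n=N^2$ and $h=N$.

Suppose that $N^2\ge p^2/6$. Put $N_0:=\lfloor p/3\rfloor$ and $\delta:=(N_0/N)^2$. If $\delta s<8$, then the total number of rigid motions is $\ll p^3/(\delta s)^2\ll N^4/(ps^2)$, and we are done. So let $\delta s\ge8$. Choose two subsets $\E_1,\E_2\subset\E$ of size $N_0$ uniformly and independently.

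For $g$ with $r(g)\ge s$, let $Z_g$ be the number of $x\in\E_1$ with $gx\in\E_2$. This is a sum of $r(g)$ indicator variables of mean $\delta$, any two of which have nonpositive covariance. Its variance is therefore at most its mean $\delta r(g)\ge8$. By Chebyshev's inequality, $Z_g\ge\delta s/2\ge 4$ with probability at least $1/2$. On the other hand, apply Theorem \ref{gk} to the $N_0^2$ lines $L_{xz}$ with $x\in\E_1$ and $z\in\E_2$. For every choice of $\E_1$ and $\E_2$, the number of non-translations with $Z_g\ge\delta s/2$ is
\[\ll\frac{N_0^3}{(\delta s)^2}+\frac{N_0^2}{\delta s}\ll\frac{N^4}{ps^2}+\frac{N^3}{s^2}.\]
Taking expectations completes the proof.
\end{proof}

A \textit{pencil} is the set of all lines through a given point, or the set of all lines with a given direction. Two distinct lines belong to exactly one pencil.

\begin{lemma}\label{pencils}
Let $\LL$ be a set of $d$ lines in $\F_p^2$ with at most $M$ in any pencil. If $m_0\ge4\max\{1,d/p\}$, then
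\[\sum_{\pi\colon|\pi\cap\LL|>m_0}|\pi\cap\LL|^2\le C_0\left(\frac{d^2}{m_0}+dM\right),\]
where the sum is over pencils and $C_0\ge1$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $m\ge m_0$, and let $R$ be the number of points on at least $m$ lines of $\LL$. Since $R+Rd/p\le mR/2$, Lemma \ref{st} gives $mR/2\le3(Rd)^{2/3}+d$. Hence $R\ll d^2/m^3+d/m$. In addition, at most $d/m$ directions are shared by $m$ or more lines. So the pencils with $m<|\pi\cap\LL|\le2m$ contribute $O(d^2/m+dm)$. Now sum over the values $m=m_0,2m_0,4m_0,\ldots$ that are less than $M$.
\end{proof}

For a line $\ell$, let $\sigma_\ell$ be the reflection in $\ell$. If $x\ne y$, then $\sigma_\ell x=y$ exactly when $\ell$ is the bisector of $x$ and $y$. For distinct lines $\ell$ and $\ell'$, the product $g=\sigma_{\ell'}\sigma_\ell$ is a rigid motion. If the lines meet, their common point is the only fixed point of $g$. If they are parallel, $g$ is a nonzero translation perpendicular to them. In both cases, \textit{$g$ determines the pencil containing $\ell$ and $\ell'$}.

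Fix $j\in\{1,2\}$ and a set $\LL$ of lines. Let $U_j$ be the set of ordered $j$-tuples of distinct points of $\E$. Reflections and rigid motions act on tuples entry by entry. For $u\in U_j$, define
\[\LL_u:=\{\ell\in\LL\colon (x,\sigma_\ell x)\text{ is admissible for every entry $x$ of $u$}\},\qquad d(u):=|\LL_u|.\]
If $\ell\in\LL_v$ and $u=\sigma_\ell v$, then $u\in U_j$ and $\ell\in\LL_u$. Moreover,
\begin{equation}\label{degrees}
\sum_{u\in U_1}d(u)=\sum_{\ell\in\LL}b(\ell),\qquad \sum_{u\in U_2}d(u)=\sum_{\ell\in\LL}b(\ell)(b(\ell)-1).
\end{equation}
Put $\omega(u):=\min\{1,p/d(u)\}$, with $\omega(u)=1$ if $d(u)=0$, and
\[S:=\sum_{u\in U_j}\omega(u)d(u)^2=\sum_{u\in U_j}d(u)\min\{d(u),p\}.\]

A \textit{path} is a triple $(v,\ell,\ell')$, where $v\in U_j$ and $\ell,\ell'$ are distinct lines of $\LL_v$. Its \textit{start} is $u=\sigma_\ell v$, its \textit{motion} is $g=\sigma_{\ell'}\sigma_\ell$, and its \textit{weight} is $\omega(u,v):=\min\{\omega(u),\omega(v)\}$. Both $u$ and $gu=\sigma_{\ell'}v$ lie in $U_j$.

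The following lemma says that many paths are almost determined by their start and their motion. Its proof applies the Szemer\'edi--Trotter theorem to each $\LL_u$ separately, in the spirit of the point-plane argument of Elekes and T\'oth \cite{ET}.

\begin{lemma}\label{paths}
Let $K:=8C_0$. There is a set of paths, which we call good, with the following properties.
\begin{enumerate}
\item[(a)] The total weight of the good paths is at least $S/8-O(N^{j+1})$.
\item[(b)] The good paths with a given start and a given motion have total weight at most $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in U_j$ and a pencil $\pi$, put $m(u,\pi):=|\pi\cap\LL_u|$. We first check that
\begin{equation}\label{light}
m(u,\pi)\le M.
\end{equation}
Suppose that $m(u,\pi)>0$, and let $x$ be the first entry of $u$. No line of $\LL_u$ contains $x$. If the lines of $\pi$ pass through a point $o$, then $o\ne x$, and we let $\gamma$ be the circle with center $o$ through $x$. If they are parallel, let $\gamma$ be the line through $x$ perpendicular to them. The points $\sigma_\ell x$ with $\ell\in\pi\cap\LL_u$ are distinct and lie in $\gamma\cap\E$. Each forms an admissible pair with $x\in\gamma$, so $\gamma$ is not heavy. This proves \eqref{light}.

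Consider a path $(v,\ell,\ell')$ with start $u$, and let $\pi$ be the pencil containing $\ell$ and $\ell'$. We call the path \textit{good} if
\[\omega(u,v)\,m(u,\pi)\le K,\]
and \textit{bad} otherwise.

To prove (b), fix $u$ and $g$. The motion $g$ determines $\pi$. A path with this start and this motion is determined by its line $\ell\in\pi\cap\LL_u$, because $v=\sigma_\ell u$ and $\sigma_{\ell'}=g\sigma_\ell$. So there are at most $m(u,\pi)$ such paths, and each good one has weight at most $K/m(u,\pi)$.

We turn to (a). Put $S':=\sum_u\omega(u)d(u)$. In the next display, $(v,\ell)$ runs over all pairs with $\ell\in\LL_v$, and $u=\sigma_\ell v$. The map $(v,\ell)\mapsto(u,\ell)$ is an involution of these pairs, and
\[\omega(u,v)\max\{d(u),d(v)\}=\min\big\{\max\{d(u),d(v)\},\,p\big\}.\]
Therefore
\[\sum_{(v,\ell)}\omega(u,v)d(v)=\frac12\sum_{(v,\ell)}\omega(u,v)\big(d(u)+d(v)\big)\ge\frac12\sum_{(v,\ell)}\min\{d(v),p\}=\frac S2.\]
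Each pair $(v,\ell)$ extends to $d(v)-1$ paths, so the total weight of all paths is at least $S/2-S'$.

Whether a path is bad depends only on the triple $(v,\ell,\pi)$. Given a triple that carries bad paths, choose $w\in\{u,v\}$ so that $m(w,\pi)$ is as large as possible. Then
\[\omega(w)m(w,\pi)\ge\omega(u,v)m(u,\pi)>K.\]
The paths with this triple have total weight $\omega(u,v)(m(v,\pi)-1)\le\omega(w)m(w,\pi)$. A given pair $(w,\pi)$ arises from at most $2m(w,\pi)$ triples, since $\ell\in\pi\cap\LL_w$ and $v\in\{w,\sigma_\ell w\}$. Hence the bad paths have total weight at most
\[2\sum_{w\in U_j}\omega(w)\sum_{\pi\colon m(w,\pi)>K/\omega(w)}m(w,\pi)^2.\]
By \eqref{light}, we may apply Lemma \ref{pencils} to $\LL_w$ with $m_0=K/\omega(w)=K\max\{1,d(w)/p\}$. This bounds the last expression by
\[2C_0\left(\frac SK+MS'\right)=\frac S4+2C_0MS'.\]
So the good paths have total weight at least $S/4-3C_0MS'$. Finally, the inequality $3C_0Md\le d^2/8+18C_0^2M^2$ gives
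\[3C_0MS'\le\frac S8+18C_0^2M^2|U_j|=\frac S8+O(N^{j+1}),\]
and (a) follows.
\end{proof}

\paragraph{Proof of Theorem \ref{thm2}:}
Since $n_k\le N^2/k$, and $n_k=0$ for $k>N$, we may assume that $10\kappa\le k\le N$. There are two cases.

{\bf Case 1:} $N\le p$. Take $j=1$, and let $\LL$ be the set of the $n_k$ lines with $b(\ell)\ge k$. For $x\in\E$, the points $\sigma_\ell x$ with $\ell\in\LL_x$ are distinct, so $d(x)\le N\le p$. Thus every path has weight $1$. By \eqref{degrees} and the Cauchy--Schwarz inequality,
\[S=\sum_{x\in\E}d(x)^2\ge\frac{n_k^2k^2}N.\]
By Lemma \ref{paths}(a), either $S\ll N^2$ or there are at least $S/16$ good paths. In the first event $n_kk\ll N^{3/2}$, and so $n_kk^2\ll N^{5/2}$, as required.

In the second event, put $s:=k^2/(32N)$. Then $s\ge3$, and there are at least $2n_k^2s$ good paths. The paths with a given pair $(\ell,\ell')$ have the same motion $g$ and distinct starts $x$, all with $x,gx\in\E$. So there are at most $r(g)$ of them. It follows that at most $n_k^2s$ paths have a motion of richness less than $s$. This leaves at least $n_k^2s$ good paths with a motion of richness at least $s$.

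By Lemma \ref{paths}(b), a rigid motion $g$ is the motion of at most $Kr(g)$ good paths. Applying Lemma \ref{motions} at the levels $s,2s,4s,\ldots$, we conclude that
\[n_k^2s\le K\sum_{g\colon r(g)\ge s}r(g)\ll\sum_{l\ge0}2^ls\cdot\frac{N^3}{(2^ls)^2}\ll\frac{N^3}s.\]
Hence $n_k\ll N^{3/2}/s\ll N^{5/2}/k^2$.

{\bf Case 2:} $N>p$. Take $j=2$, and let $\LL$ be the set of all lines. For a rigid motion $g$, at most $r(g)^2$ tuples $u\in U_2$ have $gu\in U_2$. So Lemma \ref{paths} gives
\[S\ll N^3+\sum_gr(g)^2.\]
The motions with $r(g)\le2$ contribute $O(p^3)$ to the last sum. By Lemma \ref{motions}, each of the $O(\log N)$ dyadic ranges of larger richness contributes $O(N^4/p)$. Therefore $S\ll p^{-1}N^4\log N$.

We now split the second sum in \eqref{degrees} according to whether $d(u)\le p$, and apply the Cauchy--Schwarz inequality to the first part. This gives
\[n_kk(k-1)\le\sum_{d(u)\le p}d(u)+\sum_{d(u)>p}d(u)\le N\sqrt S+\frac Sp\ll\frac{N^3(\log N)^{1/2}}{p^{1/2}}+\frac{N^4\log N}{p^2}=\kappa N^2.\]
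Since $k\ge2$, the theorem follows. $\hfill\square$

\end{document}
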